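\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Liouville type theorems with slowly decaying magnetic fields]
{Liouville type theorems for the steady MHD and Hall-MHD equations with slowly decaying magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth solution of the steady MHD or Hall-MHD equations in $\R^3$ is zero if the velocity $u$ belongs to $BMO^{-1}(\R^3)$ and the magnetic field $B$ decays in the mean at some algebraic rate, however slow. In particular $B\in L^{q,\infty}(\R^3)$ suffices for every finite $q>3$, whereas the earlier criteria stop at $q=6$. An explicit solution of the MHD equations shows that the condition on $u$ alone does not force $u=0$.
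\end{abstract}

\maketitle

\section{Introduction}

We study the following system in $\R^3$:
\begin{equation}\label{eq:MHD}
\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
&-\Delta B+u\cdot\nabla B-B\cdot\nabla u=\alpha\nabla\times((\nabla\times B)\times B),\\
&\dv u=\dv B=0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure $p$ of a conducting fluid, and $\alpha\in\R$ is fixed. The case $\alpha=0$ is steady magnetohydrodynamics (MHD). The case $\alpha\neq0$ is steady Hall-MHD, for which see \cite{CDL}.

For $B=0$ these are the Navier--Stokes equations. It is a well-known open problem whether a solution with finite Dirichlet integral that tends to zero at infinity must vanish. Galdi \cite{Galdi} showed that $u\in L^{9/2}(\R^3)$ implies $u=0$, and Seregin \cite{Se,Se2} obtained the same conclusion from the scale invariant condition $u\in BMO^{-1}(\R^3)$. Chae--Wolf \cite{CW19} allowed some growth of the potential of $u$.

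For the full system, a recurring question is how little can be assumed about $B$ once $u$ is controlled. Chae--Weng \cite{ChaeWeng} treated $u\in L^3$ when $(u,B)$ has finite Dirichlet integral and vanishes at infinity. Schulz \cite{Schulz}, Chae--Wolf \cite{CW21} and Chae--Kim--Wolf \cite{CKW} imposed conditions on potentials of both fields. The work closest to ours is that of Chen--Li--Wang \cite{CLW}, who proved that
\[
u\in BMO^{-1}(\R^3),\quad B\in L^{6,\infty}(\R^3)\quad\Longrightarrow\quad u=B=0 .
\]
Chae--Lee \cite{CL}, Cho--Neustupa--Yang \cite{CNY} and Zhang \cite{Zhang} later obtained families of criteria in Lebesgue norms, in which the exponent $q$ of $B$ is at most $6$. The weakest decay of $B$ admitted in \cite{Zhang} is
\[
\|B\|_{L^q(\{3R/2<|x|<2R\})}\le CR^{\frac3q-\frac12}\quad\text{up to a power of }\log R .
\]
Weighted $L^{9/2}$ criteria are given in \cite{CIV}. All of these results require $B$ to decay, in an averaged sense and up to logarithms, at least like $|x|^{-1/2}$. This is the natural limit of the energy method: if $|B|\sim|x|^{-\gamma}$, the Caccioppoli inequality bounds the Dirichlet integral over a ball of radius $R$ by $R^{1-2\gamma}$. We show that every $\gamma>0$ is nevertheless enough.

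We write $D(x,r)$ for the open ball of center $x$ and radius $r$, and $D(r)=D(0,r)$. For a set $E$ of finite positive measure, let
\[
f_E=\frac1{|E|}\int_Ef\,dx,\qquad [f]_{q,E}=\Big(\frac1{|E|}\int_E|f|^q\,dx\Big)^{1/q}.
\]
A function $f$ is in $BMO(\R^3)$ if $[f-f_D]_{1,D}$ is bounded over all balls $D$. By the John--Nirenberg inequality, $[f-f_D]_{q,D}$ is then bounded for each $q<\infty$. We say that $u\in BMO^{-1}(\R^3)$ if $u_k=\partial_i\Phi_{ik}$ with $\Phi_{ik}\in BMO(\R^3)$, and the norm of $u$ is the infimum of $\|\Phi\|_{BMO}$. Repeated indices are summed, and $L^{q,\infty}$ is the weak Lebesgue space.

Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $(u,B,p)$ be a smooth solution of \eqref{eq:MHD} with $u\in BMO^{-1}(\R^3)$. Let $s\ge1$ if $\alpha=0$, and $s>3$ if $\alpha\ne0$. Suppose that for some $\gamma>0$
\begin{equation}\label{eq:decay}
\liminf_{R\to\infty}\,R^{\gamma}\Big(\frac1{R^3}\int_{R<|x|<2R}|B|^s\,dx\Big)^{1/s}<\infty .
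\end{equation}
Then $u=B=0$.
\end{theorem}

For $s<q$ we have $[B]_{s,D(R)}\le CR^{-3/q}\|B\|_{L^{q,\infty}}$. This gives the following consequence.

\begin{corollary}\label{cor}
Let $(u,B,p)$ be a smooth solution of \eqref{eq:MHD} with $u\in BMO^{-1}(\R^3)$ and $B\in L^{q,\infty}(\R^3)$, where $3<q<\infty$, or $1<q<\infty$ if $\alpha=0$. Then $u=B=0$.
\end{corollary}

\begin{remark}
The main theorem of \cite{CLW} is the case $q=6$. We assume no smallness, and the Dirichlet integral is not assumed to be finite. To our knowledge the range $q>6$ is new even for $u\in L^3(\R^3)\subset BMO^{-1}(\R^3)$. The papers \cite{CL,CNY,Zhang} also treat velocities outside $BMO^{-1}$, and those results are not contained in ours.
\end{remark}

\begin{remark}
The ranges $\gamma>0$ and $q<\infty$ are optimal, since $u=0$ with any constant $B$ solves \eqref{eq:MHD}. Two finer questions for $u\in BMO^{-1}$ are not settled here: whether $B\to0$ without any rate is enough, and whether a bounded $B$ must be constant.
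\end{remark}

\begin{remark}
We argue by contradiction. Rescalings of a nontrivial solution converge to a nonzero magnetohydrostatic equilibrium $b$, with $(\nabla\times b)\times b=\nabla P$. Such equilibria have no Liouville property by themselves. However, $b$ also inherits a relaxed Ohm's law and an energy inequality, and we localize these first to superlevel sets of $|P|$ and then to those of the modulus of the electric potential. Averaging Ohm's law over the pressure surfaces of a smooth equilibrium is a classical idea in plasma physics; see Kruskal--Kulsrud \cite{KK}. For the Navier--Stokes equations, Euler limits and level sets of the Bernoulli function were used by Korobkov--Pileckas--Russo \cite{KPR}. Blow-down limits were recently applied to the Liouville problem by Llerena \cite{Ll} and in the work of Wu discussed there.
\end{remark}

One might hope that $u\in BMO^{-1}$ forces $u=0$ with no hypothesis on $B$. Our second theorem shows that this is false, even for small velocities.

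\begin{theorem}\label{thm:example}
Let $\alpha=0$ and $\eps>0$. There is a smooth solution of \eqref{eq:MHD} with
\[
u\not\equiv0,\qquad \|u\|_{L^\infty}+\|u\|_{BMO^{-1}}\le\eps,\qquad |B(x)|\le\eps(1+e^{\eps x_1}).
\]
\end{theorem}

The proof of Theorem \ref{thm:main} relies on three standard lemmas.

\begin{lemma}\label{lem:A}
If $u\in BMO^{-1}(\R^3)$ is smooth and divergence free, there is a smooth vector field $A$ such that
\begin{equation}\label{eq:A}
\nabla\times A=u,\qquad\dv A=0,\qquad \sup_{x\in\R^3,\ r\ge1}[A-A_{D(x,r)}]_{6,D(x,r)}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The operators $\partial_i\partial_l(-\Delta)^{-1}$ are bounded on $BMO$. Hence there is $A\in BMO$ with $-\Delta A=\nabla\times u$, and $A$ is smooth. Both $\dv A$ and $\nabla\times A-u$ are harmonic. They are also sums of first derivatives of $BMO$ functions, so their mollifications at scale $R$ are $O(1/R)$. By the mean value property they vanish.
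\end{proof}

\begin{remark}
The velocity hypothesis will be used only through \eqref{eq:A}. Therefore Theorem \ref{thm:main} and Corollary \ref{cor} also hold for $u\in L^\ell(\R^3)$ with $2\le\ell<3$, where one takes $A=\nabla\times(-\Delta)^{-1}u\in L^{3\ell/(3-\ell)}(\R^3)$.
\end{remark}

The second lemma concerns the Bogovskii operator (see \cite[Section III.3]{Galdi}).

\begin{lemma}\label{lem:Bog}
For each ball $D$ there is a linear map which assigns to every $f\in C_0^\infty(D)$ with $f_D=0$ a field $\zeta\in C_0^\infty(D)$ such that $\dv\zeta=f$ and $[\nabla\zeta]_{q,D}\le C(q)[f]_{q,D}$ for all $1<q<\infty$. By duality, $\|\psi-\psi_D\|_{L^q(D)}\le C(q,D)\|\nabla\psi\|_{W^{-1,q}(D)}$ for $\psi\in L^q(D)$.
\end{lemma}

The third follows from the commutator lemma of DiPerna--Lions \cite[Lemma II.1]{DL}. We write $f^\eps$ for the convolution of $f$ with a standard nonnegative mollifier supported in $D(\eps)$.

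\begin{lemma}\label{lem:DL}
Let $b\in W^{1,2}_\loc(\R^3)$ be divergence free.
\begin{enumerate}
\item[(i)] If $\theta\in L^2_\loc$ and $\dv(\theta b)=k\in L^1_\loc$, then $\dv(h(\theta)b)=h'(\theta)k$ for every $h\in C^1(\R)$ with bounded derivative.
\item[(ii)] If $g\in L^\infty$ and $\dv(gb)=0$, then $b\cdot\nabla g^\eps\to0$ in $L^2_\loc$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

Constants $C$ may depend on the fixed exponents and on the bounds in the hypotheses. Further dependence is indicated as in $C(t)$.

\section{Proof of Theorem \ref{thm:main}}

We begin with a Liouville theorem for the system that the rescaled solutions will satisfy in the limit. In it, $a$ is the limit of the velocity potentials and $\phi$ is the electric potential. The terms $\E$ and $w$ account for the lack of strong convergence.

\begin{proposition}\label{prop}
Let $0<\gamma<\frac12$ and $c_0>0$. Let $a\in BMO$, $b\in W^{1,2}_\loc$, $\E\in L^2_\loc$ be vector fields on $\R^3$, let $\phi,w\in L^2_\loc$ be functions, and put $j=\nabla\times b$. Assume that, in the sense of distributions,
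\begin{gather}
\dv b=0,\qquad\nabla\times(j\times b)=0,\qquad\dv(\phi b)=j\cdot b,\label{L1}\\
|j|^2+c_0w^2\le\dv\big(\phi j+a\times(b\times j)+wb\big),\label{L2}
\end{gather}
and that for all $\zeta\in C_0^\infty(\R^3;\R^3)$
\begin{equation}\label{L3}
\int(j-\E)\cdot\zeta=\int a\cdot\nabla\times(b\times\zeta)-\int\phi\dv\zeta .
\end{equation}
Assume also that for every ball $D$ of radius $r\ge1$
\begin{equation}\label{L4}
[b]_{6,D}+\Gamma_D\le Cr^{-\gamma},\qquad\text{where }\ \Gamma_D=r[\nabla b]_{2,D}+r[\E]_{2,D}.
\end{equation}
Then $b=0$.
\end{proposition}

\begin{proof}
By \eqref{L1}, $j\times b=\nabla P$ for some $P\in W^{1,3/2}_\loc$. The hypotheses are unchanged if constants are added to $a$ or to $\phi$. For $K\ge1$ we fix $\eta_K\in C_0^\infty(D(2K))$ with $0\le\eta_K\le1$, $\eta_K=1$ on $D(K)$ and $|\nabla\eta_K|\le C/K$.

\medskip
\noindent{\bf Step I. Testing Ohm's law with fields that commute with $b$.}

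We claim that if $V\in L^2_\loc$, $\dv V=0$ and $\nabla\times(b\times V)=0$, then
\begin{equation}\label{eq:test}
(j-\E)\cdot V=\dv\big(\phi V+a\times(b\times V)\big).
\end{equation}
Let $\eta\in C_0^\infty(\R^3)$ and $0<\eps<1$. Taking $\zeta=\eta V^\eps$ in \eqref{L3} gives
\[
\int\eta(j-\E)\cdot V^\eps=-\int\big(\phi V^\eps+a\times(b\times V^\eps)\big)\cdot\nabla\eta+\ell_\eps(V),
\]
where
\[
\ell_\eps(V)=\int\eta\,a\cdot\nabla\times S_\eps,\qquad S_\eps=b\times V^\eps-(b\times V)^\eps .
\]
Since $j,\E,\phi$ and $|a||b|$ are in $L^2_\loc$, it suffices to show that $\ell_\eps(V)\to0$. We prove this for every $V\in L^2_\loc$.

Let $D$ be a ball of radius $\eps$ and let $2D$ be its concentric double. The field $S_\eps$ does not change when $b$ is replaced by $b-b_{2D}$. Hence the Cauchy--Schwarz and Poincar\'e inequalities give
\[
\eps^{-1}\|S_\eps\|_{L^2(D)}+\|\nabla S_\eps\|_{L^2(D)}\le C\eps^{-3/2}\|\nabla b\|_{L^2(2D)}\|V\|_{L^2(2D)} .
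\]
As $a\in BMO$, we have $\|a-a^\eps\|_{L^2(D)}\le C\eps^{3/2}$ and $|\nabla(\eta a^\eps)|\le C(\eta,a)\eps^{-1}$. Write
\[
\ell_\eps(V)=\int\eta(a-a^\eps)\cdot\nabla\times S_\eps+\int\nabla\times(\eta a^\eps)\cdot S_\eps ,
\]
and cover the support of $\eta$ by balls of radius $\eps$ whose doubles have bounded overlap. Summing over these balls, we get
\[
|\ell_\eps(V)|\le C(\eta,a)\|\nabla b\|_{L^2(\Omega)}\|V\|_{L^2(\Omega)}
\]
for a fixed large ball $\Omega$, uniformly in $\eps$. If $V$ is smooth, then $S_\eps\to0$ in $W^{1,2}_\loc$, so $\ell_\eps(V)\to0$. The general case follows by density, and \eqref{eq:test} is proved.

Subtracting \eqref{eq:test} with $V=j$ from \eqref{L2}, we obtain
\begin{equation}\label{eq:fluct}
c_0w^2+\E\cdot j\le\dv(wb).
\end{equation}

\medskip
\noindent{\bf Step II. The superlevel sets are thin.}

We claim that, after suitable constants are added to $P$ and $\phi$, each $F\in\{b,P,\phi\}$ splits on every ball $D$ of radius $r\ge1$ as
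\begin{equation}\label{eq:split}
F=F_1+F_2,\qquad[F_1]_{2,D}\le C\Gamma_D,\qquad[F_2]_{m,D}\le C(m)r^{-\gamma}\quad(2\le m<\infty).
\end{equation}
For $F=b$ take $F_2=b_D$. For $F=P$, the Sobolev--Poincar\'e inequality gives
\[
[P-P_D]_{2,D}\le Cr[\nabla P]_{3/2,D}\le Cr[j]_{2,D}[b]_{6,D}\le C\Gamma_D .
\]
For $F=\phi$, let $f$ and $\zeta$ be as in Lemma \ref{lem:Bog}. By \eqref{L3}, $\int\phi f=I_1(f)+I_2(f)$, where
\begin{align*}
I_1(f)&=\int(a-a_D)\cdot\nabla\times\big((b-b_D)\times\zeta\big)-\int(j-\E)\cdot\zeta,\\
I_2(f)&=\int(a-a_D)\cdot\nabla\times(b_D\times\zeta).
\end{align*}
We have $[a-a_D]_{12,D}\le C$, $[b-b_D]_{6,D}\le C\Gamma_D$ and $[\zeta]_{12/5,D}\le Cr[f]_{4/3,D}$. H\"older's inequality therefore yields
\[
|I_1(f)|\le C|D|\,\Gamma_D[f]_{4/3,D},\qquad|I_2(f)|\le C(m)|D|\,|b_D|\,[f]_{m/(m-1),D}.
\]
Representing $I_1$ and $I_2$ by functions of mean zero, we get $\phi-\phi_D=\phi_1+\phi_2$ with $[\phi_1]_{4,D}\le C\Gamma_D$ and $[\phi_2]_{m,D}\le C(m)r^{-\gamma}$.

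In particular $[F-F_D]_{1,D}\le Cr^{-\gamma}$ for $F=P$ and $F=\phi$. Summing over dyadic radii, we see that $F_{D(x,r)}$ has a limit as $r\to\infty$, that the limit does not depend on $x$, and that it differs from $F_{D(x,r)}$ by at most $Cr^{-\gamma}$. We normalize both limits to be zero and include $F_D$ in $F_2$. This proves \eqref{eq:split}, and also
\begin{equation}\label{eq:phi4}
[\phi]_{4,D}\le Cr^{-\gamma}.
\end{equation}

Let $t>0$. At a point where $|F|>t$, either $|F|\le2|F_1|$ or $t<|F|\le2|F_2|$. Hence
\[
\int_{D\cap\{|F|>t\}}|F|^2\le Cr^2\int_D\big(|\nabla b|^2+|\E|^2\big)+C(m,t)|D|\,r^{-m\gamma}.
\]
Take $r=K^{\gamma/2}$ and $m=6/\gamma^2$, and cover $D(2K)$ by balls of radius $r$ which lie in $D(4K)$ and have bounded overlap. By \eqref{L4}, $\int_{D(4K)}(|\nabla b|^2+|\E|^2)\le CK^{1-2\gamma}$. It follows that
\begin{equation}\label{eq:thin}
\int_{D(2K)\cap\{|F|>t\}}(1+|F|^2)\le C(t)K^{1-\gamma}\qquad\text{for }K\ge1,\quad F\in\{b,P,\phi\}.
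\end{equation}

\medskip
\noindent{\bf Step III. The field $b$ is force free.}

Fix $t>0$. Take $h\in C^1(\R)$ with $0\le h\le1$, $h=0$ on $[-t,t]$ and $h=1$ outside $[-2t,2t]$, and put $g=h(P)$. Since $\nabla g=h'(P)\,j\times b$ and $gj\times b=h(P)\nabla P$, we have
\[
\dv(gb)=0,\qquad\nabla\times(b\times gj)=0 .
\]
We also have $\dv(gj)=0$. To see this, take $\chi\in C_0^\infty(\R^3)$ with $\chi(0)=1$ and set $g_L=g\chi(b/L)$. Then $g_L\in W^{1,2}_\loc$, because $b$ is bounded where $\chi(b/L)\neq0$. As $j\cdot\nabla g=0$ almost everywhere,
\[
|\dv(g_Lj)|=|j\cdot\nabla g_L|\le CL^{-1}|\nabla b|^2,
\]
and we let $L\to\infty$.

Thus \eqref{eq:test} applies to $V=gj$. Next, multiply \eqref{eq:fluct} by $g^\eps\ge0$ and let $\eps\to0$. Since $w\in L^2_\loc$, Lemma \ref{lem:DL}(ii) gives $g(c_0w^2+\E\cdot j)\le\dv(gwb)$. Adding the two relations, we find
\begin{equation}\label{eq:weighted}
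g(|j|^2+c_0w^2)\le\dv\Big(g\big(\phi j+a\times(b\times j)+wb\big)\Big).
\end{equation}
Here $a$ may be replaced by $a-a_{D(2K)}$. Let $Z=|\phi|+(1+|a-a_{D(2K)}|)|b|$. By \eqref{L4} and \eqref{eq:phi4}, $[Z]_{4,D(2K)}\le CK^{-\gamma}$. We test \eqref{eq:weighted} with $\eta_K^2$ and use Young's inequality, H\"older's inequality and \eqref{eq:thin}:
\[
\int_{D(K)}g|j|^2\le\frac C{K^2}\int_{D(2K)\cap\{|P|>t\}}Z^2\le\frac{C(t)}{K^2}\,K^{\frac32-2\gamma}K^{\frac{1-\gamma}2}=C(t)K^{-\frac{5\gamma}2}.
\]
Letting $K\to\infty$ and then $t\to0$ shows that $j=0$, and hence $\nabla P=0$, almost everywhere on $\{P\ne0\}$. On $\{P=0\}$ we also have $\nabla P=0$ almost everywhere. Therefore $j\times b=0$.

\medskip
\noindent{\bf Step IV. The current vanishes.}

Since $\nabla b=0$ almost everywhere on $\{b=0\}$, we can write $j=\lambda b$, where $\lambda$ is measurable and vanishes on $\{b=0\}$. We first show that $g=\arctan\lambda$ satisfies $\dv(gb)=0$. For $\delta>0$ let
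\[
\chi_\delta=\min\{|b|/\delta,1\}\in W^{1,2}_\loc,\qquad\theta_\delta=\lambda\chi_\delta .
\]
Then $|\theta_\delta|\le|j|/\delta$, so $\theta_\delta\in L^2_\loc$. Moreover $\dv(\theta_\delta b)=j\cdot\nabla\chi_\delta\in L^1_\loc$, and
\[
|j\cdot\nabla\chi_\delta|\le|\theta_\delta||\nabla b|\,\mathbf 1_{\{0<|b|<\delta\}} .
\]
Lemma \ref{lem:DL}(i) gives $|\dv(b\arctan\theta_\delta)|\le|\nabla b|\mathbf 1_{\{0<|b|<\delta\}}$. Letting $\delta\to0$, we get $\dv(gb)=0$.

Now fix $t>0$ and a bounded $h\in C^1(\R)$ with bounded derivative, such that $h=0$ on $[-t,t]$ and $h'>0$ elsewhere. By \eqref{L1} and Lemma \ref{lem:DL}(i), $\dv(h(\phi)b)=h'(\phi)\lambda|b|^2$. We test this with $\eta_Kg^\eps$ and let $\eps\to0$, using Lemma \ref{lem:DL}(ii). Together with \eqref{eq:thin} this gives
\begin{align*}
\int\eta_Kh'(\phi)\,\lambda\arctan\lambda\,|b|^2&=-\int g\,h(\phi)\,b\cdot\nabla\eta_K\\
&\le\frac CK\Big(\big|D(2K)\cap\{|\phi|>t\}\big|+\int_{D(2K)\cap\{|b|>1\}}|b|^2\Big)\le C(t)K^{-\gamma}.
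\end{align*}
The integrand on the left is nonnegative. Letting $K\to\infty$ and then $t\to0$, we find that $j=0$ almost everywhere on $\{\phi\ne0\}$.

The function $h_\delta(\sigma)=\sigma-\delta\arctan(\sigma/\delta)$ has $h_\delta'(0)=0$, so $\dv(h_\delta(\phi)b)=h_\delta'(\phi)\,j\cdot b=0$. As $\delta\to0$ we obtain $\lambda|b|^2=\dv(\phi b)=0$. Hence $j=0$ and $b$ is harmonic. By \eqref{L4} and the mean value property, $b=0$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By H\"older's inequality we may assume $s\le4$. After decreasing $\gamma$, we may also assume that $0<\gamma<\frac12$ and that the lower limit in \eqref{eq:decay} is zero. Let $A$ be as in \eqref{eq:A}.

\medskip
\noindent{\bf Step I. Energy identity and Caccioppoli type inequality.}

Put $J=\nabla\times B$, $\omega=\nabla\times u=-\Delta A$ and $G=\nabla\times\omega-u\times\omega$. The system \eqref{eq:MHD} can be written as
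\begin{equation}\label{eq:ohm}
J\times B=G+\nabla H,\qquad J=u\times B+\alpha J\times B+\nabla\varphi,
\end{equation}
with $H=p+\frac12|u|^2-\frac12|B|^2$ and a smooth function $\varphi$. Multiplying the second equation by $J$ and using the first gives $|J|^2=\dv(\varphi J)-u\cdot G-u\cdot\nabla H$. Since $u\cdot G=|\omega|^2-\dv(u\times\omega)$ and $u\cdot\nabla H=\dv(A\times\nabla H)$, we get
\begin{equation}\label{eq:energy}
|J|^2+|\omega|^2=\dv\big(\varphi J+A\times(B\times J)+Q\big),\qquad Q=A\times G+u\times\omega .
\end{equation}
This remains true if constants are added to $A$ and $\varphi$. For $\eta\in C_0^\infty(\R^3)$, an integration by parts in the term containing $\nabla\times\omega$ shows that
\begin{equation}\label{eq:Q}
\Big|\int Q\cdot\nabla\eta\Big|\le C\int|\omega|\big(|A||\nabla^2\eta|+(1+|A|)|\nabla A||\nabla\eta|\big).
\end{equation}
With $\zeta=B\times\nabla\eta$ we also have
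\[
\int\varphi J\cdot\nabla\eta=-\int\nabla\varphi\cdot\zeta=\int A\cdot\nabla\times(B\times\zeta)-\int(J-\alpha J\times B)\cdot\zeta ,
\]
and therefore
\begin{equation}\label{eq:mag}
\Big|\int\big(\varphi J+A\times(B\times J)\big)\cdot\nabla\eta\Big|
\le C\int(1+|A|+|\alpha||B|)|B||\nabla B||\nabla\eta|+C\int|A||B|^2|\nabla^2\eta| .
\end{equation}

We deduce an estimate of the same kind as those in \cite{CW21,CLW,Zhang}. Let $D=D(x,R)$ with $R\ge1$, and let $\mu=[B]_{s,D(x,2R)\setminus D}$. We claim that
\begin{equation}\label{eq:cacc}
[B]_{6,D}+R[\nabla B]_{2,D}+R[\nabla^2A]_{2,D}\le C(\mu+R^{-1})\qquad\text{if }|\alpha|\mu\le1,
\end{equation}
with $C$ independent of $x$ and $R$.

The scaling $(u,B,A)\mapsto(Ru,RB,A)(x+R\,\cdot)$ replaces $\alpha$ by $\alpha/R$ and $\mu$ by $R\mu$. So we may assume $x=0$, $R=1$ and $\|A\|_{L^6(D(2))}\le C$. Set
\[
Y(\rho)=1+\mu^2+\int_{D(\rho)}\big(|\nabla B|^2+|\nabla^2A|^2\big).
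\]
For $\frac32\le\rho<\tau\le2$, choose $\eta\in C_0^\infty(D(\tau))$ with $0\le\eta\le1$, $\eta=1$ on $D(\rho)$ and $|\nabla\eta|+|\nabla^2\eta|\le C(\tau-\rho)^{-2}$. Let $T=D(\tau)\setminus D(1)$. By the Sobolev--Poincar\'e, Gagliardo--Nirenberg and H\"older inequalities,
\[
\|B\|_{L^6(D(\tau))}\le CY(\tau)^{\frac12},\qquad\|\nabla A\|_{L^3(D(\tau))}\le CY(\tau)^{\frac14},\qquad\|B\|_{L^4(T)}\le C\mu^{1-\vartheta}Y(\tau)^{\frac\vartheta2},
\]
where $\frac14=\frac{1-\vartheta}s+\frac\vartheta6$. Note that $0\le\vartheta<1$, and that $\vartheta<\frac12$ if $s>3$. We test \eqref{eq:energy} with $\eta$ and use \eqref{eq:Q}, \eqref{eq:mag} and the identities
\begin{equation}\label{eq:null}
|\nabla B|^2-|J|^2=\dv(B\cdot\nabla B),\qquad|\nabla^2A|^2-|\omega|^2=\dv\big(\nabla^2A_k\nabla A_k-\Delta A_k\nabla A_k\big).
\end{equation}
The result is
\[
Y(\rho)\le1+\mu^2+\frac C{(\tau-\rho)^2}\Big(Y(\tau)^{\frac34}+\mu^{1-\vartheta}Y(\tau)^{\frac{1+\vartheta}2}+|\alpha|\mu^{2-2\vartheta}Y(\tau)^{\frac12+\vartheta}\Big).
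\]
The last term is absent if $\alpha=0$. Otherwise $\vartheta<\frac12$ and $|\alpha|\mu^{2-2\vartheta}\le\mu^{1-2\vartheta}$. In both cases $y=Y/(1+\mu^2)\ge1$ satisfies, for some $\kappa=\kappa(s)<1$,
\[
y(\rho)\le C(\tau-\rho)^{-2}y(\tau)^\kappa\le\tfrac12y(\tau)+C(\tau-\rho)^{-\frac2{1-\kappa}} .
\]
The iteration lemma \cite[Chapter V, Lemma 3.1]{G83} removes the term $\frac12y(\tau)$ and gives $y(\frac32)\le C$. This proves \eqref{eq:cacc}.

\medskip
\noindent{\bf Step II. Choice of centers and scales.}

Let $N(x,r)=[B]_{s,D(x,r)}$. Suppose first that $rN(0,r)$ is bounded along a sequence $r\to\infty$. Along it, \eqref{eq:cacc} gives $\int_{D(r/2)}(|\nabla B|^2+|\nabla^2A|^2)\le C/r$. So $B$ is constant and $A$ is affine. Then \eqref{eq:decay} gives $B=0$, and \eqref{eq:A} shows that $A$ is constant, so $u=0$. It remains to exclude the case
\begin{equation}\label{eq:large}
rN(0,r)\to\infty\qquad\text{as }r\to\infty .
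\end{equation}

Assume \eqref{eq:large}. By \eqref{eq:decay} and \eqref{eq:cacc} there are $R_n\to\infty$ such that the positive numbers $\sigma_n=(R_n^\gamma N(0,R_n))^{1/2}$ tend to zero. For large $n$ choose $K_n\ge2$, tending to infinity so slowly that $R_n/K_n\to\infty$ and $(4K_n^2)^3\sigma_n<1$. Define the continuous function
\[
\Psi_n(r)=\max\big\{r^\gamma N(x,r):\ |x|\le\tfrac12R_n+K_nr\big\},\qquad0<r\le\frac{R_n}{4K_n}.
\]
All the balls involved lie in $D(R_n)$. Hence $\Psi_n(r)\le(R_n/r)^3\sigma_n^2<\sigma_n$ when $r\ge R_n/(4K_n^2)$. On the other hand, for each fixed large $r$ we have $\Psi_n(r)\ge r^\gamma N(0,r)>\sigma_n$ once $n$ is large. So there is a largest $r_n$ with $\Psi_n(r_n)=\sigma_n$, and
\[
r_n\to\infty,\qquad K_nr_n<\frac{R_n}{4K_n},\qquad\Psi_n\le\sigma_n\ \text{ on }[r_n,K_nr_n].
\]
Let $x_n$ attain the maximum in $\Psi_n(r_n)$. Then
\[
N_n:=N(x_n,r_n)=\sigma_nr_n^{-\gamma}\to0,\qquad M_n:=r_nN_n\ge r_nN(0,r_n)\to\infty .
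\]
Define
\[
b_n(z)=\frac{B(x_n+r_nz)}{N_n},\qquad a_n(z)=A(x_n+r_nz)-A_{D(x_n,r_n)},\qquad\phi_n(z)=\frac{\varphi(x_n+r_nz)}{N_n}+c_n,
\]
where the constant $c_n$ is chosen so that $\psi_n=\phi_n-a_n\cdot b_n$ has mean zero on $D(1)$.

If $|z|\le K_n$ and $2\le r\le K_n$, then $|x_n+r_nz|\le\frac12R_n+K_nrr_n$. Consequently
\begin{equation}\label{eq:norm}
[b_n]_{s,D(1)}=1,\qquad[b_n]_{s,D(z,r)}\le r^{-\gamma}\quad\text{for }|z|\le K_n,\ 2\le r\le K_n .
\end{equation}
Since $N_n\to0$, the smallness condition in \eqref{eq:cacc} holds on the corresponding balls. Thus, for each fixed ball $D$ of radius $r\ge1$ and all large $n$,
\begin{equation}\label{eq:bounds}
[b_n]_{6,D}+r[\nabla b_n]_{2,D}+rM_n^{-1}[\nabla^2a_n]_{2,D}\le C\big(r^{-\gamma}+(M_nr)^{-1}\big)\le Cr^{-\gamma},
\end{equation}
where $C$ is independent of $D$. By \eqref{eq:A}, $a_n$ is bounded in $L^6_\loc$, and
\begin{equation}\label{eq:an}
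[a_n-(a_n)_D]_{6,D}\le C\qquad\text{for every ball $D$ of radius at least }1/r_n .
\end{equation}

\medskip
\noindent{\bf Step III. Passage to the limit.}

Let $j_n=\nabla\times b_n$ and $\alpha_n=\alpha N_n\to0$. Define $u_n,\omega_n,G_n,Q_n$ from $a_n$ in the same way as $u,\omega,G,Q$ are defined from $A$. Then \eqref{eq:ohm} and \eqref{eq:energy} become
\begin{gather}
\nabla\times(j_n\times b_n)=M_n^{-2}\nabla\times G_n,\qquad j_n=u_n\times b_n+\alpha_nj_n\times b_n+\nabla\phi_n,\label{n1}\\
|j_n|^2+M_n^{-2}|\omega_n|^2=\dv\big(\psi_nj_n+(a_n\cdot j_n)b_n+M_n^{-2}Q_n\big).\label{n2}
\end{gather}
The second equation in \eqref{n1} can also be written as
\begin{equation}\label{n3}
j_n=\partial_k(b_{n,k}\,a_n)+a_{n,k}\nabla b_{n,k}+\alpha_nj_n\times b_n+\nabla\psi_n .
\end{equation}

On each fixed ball, \eqref{eq:bounds} and the Gagliardo--Nirenberg inequality give $\|\omega_n\|_{L^2}=O(M_n)$ and $\|\nabla a_n\|_{L^3}=O(M_n^{1/2})$. Hence $M_n^{-2}G_n\to0$ in distributions, and by \eqref{eq:Q} also $M_n^{-2}\dv Q_n\to0$.

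Next we show that $\psi_n$ is precompact in $L^2_\loc$. By \eqref{n3}, $\nabla\psi_n$ is bounded in $W^{-1,3/2}$ on each ball. So $\psi_n$ is bounded in $L^{3/2}_\loc$ by Lemma \ref{lem:Bog}. Since $a_n$ and $b_n$ are divergence free, $\dv(b_n\cdot\nabla a_n)=\dv(a_n\cdot\nabla b_n)$. The divergence of \eqref{n3} therefore reads
\[
-\Delta\psi_n=\dv\big(a_n\cdot\nabla b_n+a_{n,k}\nabla b_{n,k}+\alpha_nj_n\times b_n\big).
\]
The field in parentheses is bounded in $L^{3/2}_\loc$. By interior elliptic estimates $\psi_n$ is bounded in $W^{1,3/2}_\loc$, which embeds compactly in $L^2_\loc$.

After passing to a subsequence we have
\begin{gather*}
b_n\rightharpoonup b\ \text{ in }W^{1,2}_\loc,\qquad b_n\to b\ \text{ in }L^4_\loc,\qquad a_n\rightharpoonup a\ \text{ in }L^6_\loc,\qquad\psi_n\to\psi\ \text{ in }L^2_\loc,\\
a_{n,k}\nabla b_{n,k}\rightharpoonup a_k\nabla b_k+\E,\qquad a_n\cdot j_n\rightharpoonup a\cdot j+w\quad\text{ in }L^{3/2}_\loc,
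\end{gather*}
where $j=\nabla\times b$ and the second line defines $\E$ and $w$. We may also assume that $|\nabla(b_n-b)|^2dz$ converges weakly-$*$ to a Radon measure $\nu$. The first identity in \eqref{eq:null}, applied to $b_n-b$, shows that $|j_n-j|^2dz$ has the same limit. So $|j_n|^2dz$ converges to $|j|^2dz+\nu$.

By \eqref{eq:an}, $a\in BMO$. For any ball $D$,
\[
\int_Dw=\lim_{n\to\infty}\int_D\big(a_n-(a_n)_D\big)\cdot(j_n-j),\qquad
\int_D\E=\lim_{n\to\infty}\int_D\big(a_n-(a_n)_D\big)_k\nabla(b_n-b)_k .
\]
The Cauchy--Schwarz inequality and \eqref{eq:an} give $|w_D|^2+|\E_D|^2\le C\nu(\overline D)/|D|$. By the differentiation theorem for measures, there is $c_0>0$ such that
\begin{equation}\label{eq:defect}
c_0\big(w^2+|\E|^2\big)\,dz\le\nu .
\end{equation}
In particular $w,\E\in L^2_\loc$, and \eqref{L4} follows from \eqref{eq:bounds} and \eqref{eq:defect}.

Put $\phi=\psi+a\cdot b$, so that $\phi_n\rightharpoonup\phi$ in $L^2_\loc$. The second equation in \eqref{n1} implies $j_n\cdot b_n=\dv(\phi_nb_n)$. Passing to the limit in this identity and in the first equation of \eqref{n1}, we obtain \eqref{L1}. From \eqref{n2} we get
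\[
|j|^2+\nu\le\dv\big(\psi j+(a\cdot j+w)b\big)=\dv\big(\phi j+a\times(b\times j)+wb\big),
\]
which together with \eqref{eq:defect} gives \eqref{L2}. Finally, the limit of \eqref{n3} is
\[
j-\E=\partial_k(b_ka)+a_k\nabla b_k-\nabla(a\cdot b)+\nabla\phi .
\]
This is \eqref{L3}, because $\nabla\times(b\times\zeta)=-b\cdot\nabla\zeta+\zeta\cdot\nabla b+b\dv\zeta$.

Proposition \ref{prop} now shows that $b=0$. But $s\le4$ and $b_n\to b$ in $L^4_\loc$, so $[b]_{s,D(1)}=1$ by \eqref{eq:norm}. This contradiction excludes \eqref{eq:large} and proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

\begin{proof}
We compose an error function profile with a conformal map. Bazant--Moffatt \cite{BM} used this device to construct Navier--Stokes flows from the Burgers vortex sheet. Let
\[
X+iY=e^{\eps(x_1+ix_2)/2},\qquad\chi=X^2-Y^2=e^{\eps x_1}\cos(\eps x_2),\qquad v=\delta\int_0^Xe^{-t^2}dt,
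\]
where $\delta>0$ will be chosen below. The functions $X$, $Y$ and $\chi$ are harmonic, and $\nabla X\cdot\nabla Y=0$. Hence
\begin{equation}\label{eq:v}
-\Delta v=2\delta Xe^{-X^2}|\nabla X|^2=\nabla\chi\cdot\nabla v .
\end{equation}
With $\mathbf e_3=(0,0,1)$, define
\[
u=v\,\mathbf e_3,\qquad B=\nabla\chi+v\,\mathbf e_3,\qquad p=\tfrac12|\nabla\chi|^2 .
\]
Nothing depends on $x_3$, so $\dv u=\dv B=0$ and $u\cdot\nabla u=u\cdot\nabla B=0$. Moreover,
\[
\Delta u=\Delta B=(\Delta v)\mathbf e_3,\qquad B\cdot\nabla u=(\nabla\chi\cdot\nabla v)\mathbf e_3,\qquad B\cdot\nabla B=\nabla p+(\nabla\chi\cdot\nabla v)\mathbf e_3 .
\]
Thus for $\alpha=0$ both equations in \eqref{eq:MHD} reduce to \eqref{eq:v}.

Clearly $v\not\equiv0$ and $|v|\le\delta$. Also $v(x_1,x_2+2\pi/\eps)=-v(x_1,x_2)$. Therefore $W(x)=\int_0^{x_2}v(x_1,t)\,dt$ is periodic in $x_2$ with period $4\pi/\eps$, and $|W|\le4\pi\delta/\eps$. Since $u=(\partial_2W)\mathbf e_3$, we have $\|u\|_{BMO^{-1}}\le C\delta/\eps$. Finally $|B|\le\eps e^{\eps x_1}+\delta$. All the assertions follow if $\delta$ is small enough.
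\end{proof}

\end{document}
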